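\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hh}{\mathcal{H}^h}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Nowhere rectifiable hairs for entire maps of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

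\begin{abstract}
The Julia set of an entire function of disjoint type and finite order is a union of curves, called hairs. Comd\"uhr gave an example whose hairs are nowhere differentiable. We show that such examples of order $\rho$ exist if and only if $\rho>1/2$, and that two singular values suffice. If endpoints are disregarded, then $\rho=1/2$ is possible as well. In our examples no subarc of a hair has $\sigma$-finite length. We also determine exactly how far a hair can be from being rectifiable: the critical Hausdorff gauge for order $\rho$ is $t\,(2\rho)^{-\frac12\log^*(1/t)}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

If $0<\lambda<1/e$, then $\lambda e^z$ has an attracting fixed point, and the points which it does not attract form the Julia set. The shape of this set is described in terms of \textit{hairs}, that is, images of injective continuous maps $\gamma\colon[0,\infty)\to\C$ with $\gamma(t)\to\infty$ as $t\to\infty$. Any such $\gamma$ is a \textit{parametrization} of the hair, and $\gamma(0)$ is its \textit{endpoint}. The hair is \textit{differentiable} at $z$ if some parametrization $\gamma$ has a non-zero derivative at $\gamma^{-1}(z)$. The first half of the following result is due to Devaney and Krych \cite{DK84}, the second to Viana \cite{Vi88}.

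\begin{thmx}
The Julia set of $\lambda e^z$, $0<\lambda<1/e$, is a disjoint union of hairs. Away from their endpoints these are $C^\infty$-curves.
\end{thmx}

Let $\sing(f^{-1})$ be the set of critical and asymptotic values, or \textit{singular values}, of a transcendental entire function $f$. One calls $f$ of \textit{disjoint type} if some bounded Jordan domain $D$ contains both $\overline{\sing(f^{-1})}$ and $f(\overline D)$. If $\sing(f^{-1})$ is bounded, then $\lambda f$ is of disjoint type for all small $\lambda\neq0$. The \textit{order} of $f$ is $\limsup_{r\to\infty}\log\log M(r,f)/\log r$, where $M(r,f)$ is the maximum modulus. It is at least $1/2$ whenever $\sing(f^{-1})$ is bounded. Bara\'nski \cite{Bar07} and Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS11} found hairs in this generality, and Bara\'nski \cite{Bar08} computed their dimension.

\begin{thmx}\label{ThmB}
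If $f$ is of disjoint type and finite order, then every component of the Julia set $J(f)$ is a hair of Hausdorff dimension $1$.
\end{thmx}

We call these components the hairs of $f$. Comd\"uhr \cite{Co19} discovered that they need not be smooth.

\begin{thmx}\label{ThmC}
Some function of disjoint type and finite order has no hair which is differentiable at any point.
\end{thmx}

His function has order $5\pi$. It comes from a Cauchy integral, which gives no control over the number of singular values. Our first result strengthens Theorem~\ref{ThmC} with respect to the order, the singular values and the irregularity of the hairs.

\begin{thm}\label{T1}
For every $\rho\in[1/2,\infty)$ there is a function $f$ of disjoint type and order $\rho$, with exactly two singular values, such that:
\begin{enumerate}
\item no hair of $f$ is differentiable at a point other than its endpoint;
\item if $\rho>1/2$, no hair is differentiable at its endpoint either;
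\item no subarc of a hair has $\sigma$-finite length.
\end{enumerate}
\end{thm}

The restriction in (2) cannot be removed.

\begin{thm}\label{T2}
Every function of disjoint type and order $1/2$ has a hair which is differentiable at its endpoint.
\end{thm}

So Theorem~\ref{ThmC} holds precisely for the orders $\rho>1/2$. Next we ask how far (3) can be improved. By Theorem~\ref{ThmB} a finer scale than dimension is needed. By a \textit{gauge} we mean a function $h(t)=t/q(t)$ with $q\colon(0,1]\to[1,\infty)$ non-increasing, and $\Hh$ is the associated Hausdorff measure. Let $\log^*y$ be the least $n\geq0$ for which the $n$-th iterate of the logarithm at $y$ is at most $1$.

\begin{thm}\label{T3}
For $\rho\in[1/2,\infty)$ and a gauge $h(t)=t/q(t)$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some function of disjoint type and order at most $\rho$ has a hair of positive $\Hh$-measure.
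\item[(ii)] For some $f$ as in Theorem~\ref{T1}, no subarc of a hair has $\sigma$-finite $\Hh$-measure.
\item[(iii)] $\displaystyle\limsup_{t\to0}\,q(t)^{1/\log^*(1/t)}\leq\sqrt{2\rho}$.
\end{enumerate}
\end{thm}

For example, a hair of a disjoint type function of order $\rho$ can have positive measure for $h(t)=t\,a^{-\log^*(1/t)}$, $a\geq1$, if and only if $a\leq\sqrt{2\rho}$.

Our functions are obtained by Bishop's quasiconformal folding \cite{Bi15} from a tract which, in logarithmic coordinates, is a zigzag with growing teeth. Slopes $\pm\tan\theta$ produce the order $1/(2\cos^2\theta)$, and each iteration lengthens the hairs by the factor $1/\cos\theta$. This explains the constant $\sqrt{2\rho}$. For $\rho>1/2$ we exclude tangents by Comd\"uhr's method of pulling back non-degenerate triangles. For $\rho=1/2$ the tract is almost straight in most places, and we use asymmetric teeth to make the hairs spiral wherever they look flat. Theorem~\ref{T2} and the upper bound in Theorem~\ref{T3} rest on area estimates.

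\begin{remark}
A transcendental entire function with only one singular value is conjugate to some $\lambda e^z$, and its hairs are smooth away from the endpoints \cite{Vi88}. So the number of singular values in Theorem~\ref{T1} is minimal.
\end{remark}

\begin{remark}
Peter \cite{Pe11} used gauges with a similarly slow correction factor, depending on the order, to measure the whole Julia set. Bergweiler and Wang \cite{BW15} studied gauges for the union of all hairs of $\lambda e^z$ without endpoints. For further background see the survey \cite{BR25}.
\end{remark}

\begin{remark}
Cui, Huang and Wang \cite{CHW26} recently proved that the non-trivial hairs of $\lambda e^z$, $0<\lambda<1/e$, are not analytic. They also report that Cui, Mart\'i-Pete, Pardo-Sim\'on and Rempe have constructed hairs of arbitrary Hausdorff and packing dimension. We have not seen that work. By Theorem~\ref{ThmB}, Hausdorff dimension greater than $1$ does not occur for the functions considered here.
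\end{remark}

\section{Preliminaries}

We write $\HH_a=\{\Re w>a\}$, $\HH=\HH_0$ and $\Sigma=\{|\Im\zeta|<\pi/2\}$. The letters $c,C$ denote positive constants which may change from line to line. We write $x\asymp y$ if $cy\leq x\leq Cy$, and $x\sim y$ if $x/y\to1$. Koebe's distortion theorem \cite[Chapter 1]{Po92} is mostly used in the following form.

\begin{lem}[Koebe]\label{Koebe}
If $g$ is univalent in $D(w,R)$ and $|v-w|\leq rR$ with $r\leq1/2$, then
\[
g'(v)=g'(w)e^{O(r)}\quad\text{and}\quad g(v)-g(w)=g'(w)(v-w)e^{O(r)},
\]
where the error terms are complex and the implied constants are absolute.
\end{lem}

\begin{lem}\label{tower}
Let $y_n\to\infty$. If $y_{n+1}\geq\exp(cy_n)$ for large $n$, then $\log^*y_n\geq n-O(1)$. If $y_{n+1}\leq\exp(Cy_n)$ for large $n$, then $\log^*y_n\leq n+O(1)$.
\end{lem}

\begin{proof}
In the first case $z_n=cy_n/2$ eventually satisfies $z_{n+1}\geq e^{z_n}$. In the second case $z_n=2Cy_n$ eventually satisfies $z_{n+1}\leq e^{z_n}$. Finally, constant factors and fixed positive powers change $\log^*$ of a large number by at most $1$.
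\end{proof}

A plane set of diameter $Ct$ can be covered by a bounded number of sets of diameter $t$. So for every gauge $h$, conformal maps preserve $\Hh$-null sets and sets of $\sigma$-finite $\Hh$-measure. They also preserve differentiability. We may therefore work with the logarithmic change of variable of Eremenko and Lyubich \cite{EL92}; see \cite{BJR12,RRRS11} for the following facts.

Let $f$ be of disjoint type. After an affine conjugation, $0\in D\subset\D$. Put $\mathcal U=\exp^{-1}(\C\setminus\overline D)\supset\HH$ and $\mathcal T=\exp^{-1}(f^{-1}(\C\setminus\overline D))\subset\mathcal U$. There is a $2\pi i$-periodic map $F\colon\mathcal T\to\mathcal U$ with $\exp\circ F=f\circ\exp$, which maps each component $T$ of $\mathcal T$, called a \textit{tract}, conformally onto $\mathcal U$. Real parts are bounded below in $\mathcal T$. The inverse $\varphi\colon\mathcal U\to T$ is bounded on bounded sets, and $\Re\varphi(w)\to\infty$ as $w\to\infty$. Since $\exp$ is injective on $T$, every vertical line meets $T$ in a set of length at most $2\pi$. Koebe's one-quarter theorem thus gives
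\begin{equation}\label{EL}
|\varphi'(w)|\leq\frac{4\pi}{\Re w}\qquad(w\in\HH).
\end{equation}
If $\rho'$ exceeds the order of $f$, then, uniformly for all tracts,
\begin{equation}\label{order}
\Re\varphi(w)\geq\frac{\log\Re w}{\rho'}\qquad\text{for large }\Re w.
\end{equation}

Now let $f$ have finite order. The set $J(F)=\exp^{-1}(J(f))$ consists of the points whose orbits stay in $\mathcal T$. For $v\in J(F)$ we write $v_n=F^n(v)$. The components of $J(F)$ are the lifts of the hairs of $f$; we call them the hairs of $F$ and use the same letter for a hair and a parametrization. For a hair $\gamma$, the curve $F^n(\gamma)$ lies in a single tract $T_n$, and its real part tends to $\infty$. If $\varphi_n$ is the inverse of $F|_{T_n}$, then
\[
\Phi_n=\varphi_0\circ\dots\circ\varphi_{n-1}
\]
is univalent in $\mathcal U$ and maps $F^n(\gamma)$ onto $\gamma$.

\begin{lem}\label{known}
Let $f$ be of disjoint type and finite order.
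\begin{enumerate}
\item[(a)] There are $a,C$ such that $|v-v'|\leq C\max\{\Re v,\Re v'\}$ whenever $v,v'$ lie in the same tract and $F(v),F(v')\in\HH_a$.
\item[(b)] If $\gamma$ is a hair of $F$ and $t>0$, then $\Re F^n\to\infty$ uniformly on $\gamma([t,\infty))$, and $\log^*\Re F^n(\gamma(t))\geq n-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the uniformly bounded slope of the tracts \cite[Theorem 5.6]{RRRS11}. By \cite[Theorem 5.10]{RRRS11} and \cite[Theorem 1.2]{RRS10}, the escape is uniform as stated and $z=\exp\gamma(t)$ is fast escaping. This means that $|f^{n+l}(z)|\geq M^n(R)$ for some $l$ and all $n$, where $R$ is large and $M^n$ is the $n$-th iterate of $M(\cdot,f)$. By \eqref{EL} we have $\log M(r,f)\geq cr^{1/(4\pi)}$ for large $r$, so Lemma~\ref{tower} applies to $y_n=\log M^n(R)$.
\end{proof}

\begin{defn}[Regular transforms]
We call $F$ \textit{regular} if its tracts are the translates $T+2\pi is$, $s\in\Z$, of one tract $T=\varphi(\mathcal U)$, and if for some $\rho\in(0,\infty)$
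\[
\Re\varphi(w)\sim\frac{\log|w|}{\rho}\qquad\text{as }w\to\infty,\ \Re w\geq1.
\]
\end{defn}

In this case $f$ has order $\rho$, and $\Phi_n'(v_n)=\varphi'(v_1)\cdots\varphi'(v_n)$ for $v\in\gamma$. The next lemma is a version of the speed ordering of \cite{RRRS11}.

\begin{lem}\label{speed}
Let $F$ be regular, let $\gamma$ be a hair, and suppose that $x_n(t):=\Re F^n(\gamma(t))\to\infty$ uniformly for $t\geq t_0$. If $t_0\leq t<t'$, then $x_n(t')/x_n(t)\to\infty$. Moreover, $x_n(t)\leq(1+o(1))x_n(t')$ as $n\to\infty$, uniformly for all such $t,t'$.
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and a large $N$. For $t,t'\geq t_0$, say that $t'$ is \textit{ahead} of $t$ if $x_n(t')>(1+\varepsilon)x_n(t)$ for some $n\geq N$. By regularity, the points $v=F^{n+1}(\gamma(t))$ and $v'=F^{n+1}(\gamma(t'))$ then satisfy $|v'|\geq|v|^{1+\varepsilon/2}$. Lemma~\ref{known}(a) gives $\Re v'\geq c|v'|\geq(\Re v)^{1+\varepsilon/3}$. So the defining inequality persists for all larger $n$, and $x_n(t')/x_n(t)\to\infty$.

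Suppose that $t\neq t'$ and neither is ahead of the other. Then $|F^n(\gamma(t))-F^n(\gamma(t'))|$ is bounded, by Lemma~\ref{known}(a) and \eqref{EL}. But by \eqref{EL} this distance eventually at least doubles in each step, a contradiction. Hence the connected set $\{(t,t'):t_0\leq t<t'\}$ splits into two disjoint relatively open sets, according to which parameter is ahead. Since $x_N(t')\to\infty$ as $t'\to\infty$, it is always $t'$ that is ahead. Both assertions follow.
\end{proof}

\section{Construction of the functions by quasiconformal folding}\label{constr}

Fix $\rho\geq1/2$ and put $\kappa=\sqrt{2\rho}$. Fix a non-increasing sequence $\delta_n\to0$ with $n^{-1/4}\leq\delta_n\leq1$. For $k\geq2$ put $\varepsilon_k=\delta_{\log^*k}$ and
\[
\alpha_k=\beta_k=\sqrt{2\rho(1+\varepsilon_k)^2-1}\quad\text{if }\rho>\tfrac12,\qquad
\alpha_k=\varepsilon_k,\ \ \beta_k=1\quad\text{if }\rho=\tfrac12.
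\]
Let $W_k=k/\alpha_k+k/\beta_k$, $X_2=0$ and $X_{k+1}=X_k+W_k$. We define a Lipschitz function $p\colon\R\to\R$ as follows. It vanishes on $(-\infty,0]$. On $[X_k,X_{k+1}]$, the \textit{$k$-th tooth}, it rises with slope $\alpha_k$ from $0$ to $k$ and then falls back to $0$ with slope $-\beta_k$. Since $ck\leq W_k\leq Ck\log^*k$, we have
\begin{equation}\label{teeth}
k=O(X_k^{1/2}),\qquad W_k=O(X_k^{2/3}),\qquad p(x)=O(x^{1/2})
\end{equation}
as $k,x\to\infty$. In both cases a direct computation gives
\begin{equation}\label{means}
\frac1{W_k}\int_{X_k}^{X_{k+1}}(1+p'^2)\,dx\to2\rho,\qquad
\frac1{W_k}\int_{X_k}^{X_{k+1}}\sqrt{1+p'^2}\,dx\geq\kappa\Big(1+\frac{\varepsilon_k}5\Big).
\end{equation}
Let $\Omega=\{x+iy:|y-p(x)|<\pi\}$. Let $\chi\colon\Omega\to\Sigma$ be a conformal map which preserves both ends, and let $\psi_0=\chi^{-1}$. We are free to add a real constant to $\chi$.

\begin{lem}\label{model}
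The map $\chi$ has the following properties.
\begin{enumerate}
\item[(a)] There is $d_0$ such that if $d\geq d_0$, $|\theta|<\pi/2$ and $p'=\tan\theta$ on $(x-d,x+d)$, then
\[
\chi'(v)=\frac{e^{-i\theta}}{2\cos\theta}\big(1+O(1/d)\big)\qquad\text{for }v\in\Omega\text{ with }\Re v=x.
\]
\item[(b)] $\Re\chi(v)\sim\rho\Re v$ as $\Re v\to+\infty$.
\item[(c)] $\psi_0$ is bi-Lipschitz on $\{|\Im\zeta|\leq5/4\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The point $v$ lies in a rectangle contained in $\Omega$ which has two sides on $\partial\Omega$ and whose other sides have distance at least $d-C$ from $v$. By repeated reflection in the first two sides, $\chi$ extends from the rectangle to a univalent map in $D(v,d-C)$. So $\chi'=\chi'(v)(1+O(1/d))$ in $D(v,2\pi)$. The two sides have direction $e^{i\theta}$ and distance $2\pi\cos\theta$, and they are mapped into horizontal lines at distance $\pi$. This determines the argument and the modulus of $\chi'(v)$ up to the stated error.

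(b) The graph of $p$ has positive distance from $\partial\Omega$, so $|\chi'|\leq C$ on it by the one-quarter theorem. Every $v\in\Omega$ lies between two vertical crosscuts, at bounded distance from $v$, to which (a) applies with $d=d_0$. Their images are crosscuts of $\Sigma$ of bounded length which enclose $\chi(v)$. Hence
\begin{equation}\label{coarse}
\chi(x+iy)=\chi(x+ip(x))+O(1),\qquad|\chi(v)-\chi(v')|\leq C(1+|v-v'|)
\end{equation}
throughout $\Omega$. By (a) and \eqref{means}, the increment of $\chi(x+ip(x))$ over the $k$-th tooth is
\[
\frac12\int_{X_k}^{X_{k+1}}(1+p'^2)\,dx+O(\log W_k)=(\rho+o(1))W_k.
\]
As $W_k=o(X_k)$, this proves (b).

(c) The one-quarter theorem gives the upper bound. By \eqref{coarse} there is $M$ such that the lower bound holds for $|\zeta-\zeta'|\geq M$. For $|\zeta-\zeta'|\leq M$ the distortion theorem gives $|\psi_0(\zeta)-\psi_0(\zeta')|\asymp|\psi_0'(\zeta)||\zeta-\zeta'|$, and the choice $\zeta'=\zeta+M$ shows that $|\psi_0'(\zeta)|\geq c$.
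\end{proof}

We recall the folding theorem. Let $G\subset\C$ be an unbounded, locally finite tree with connected complement, and let $\tau\colon\C\setminus G\to\HH$ be conformal with $\tau(\infty)=\infty$. The tree has \textit{bounded geometry} if its edges are $C^2$ with uniform bounds, adjacent edges have comparable lengths and meet at angles bounded away from $0$, and $\dist(e,e')\geq c\diam e$ for non-adjacent edges $e,e'$. The two sides of an edge correspond under $\tau$ to two intervals in $i\R$. The smaller of their lengths is the \textit{$\tau$-size} of the edge. Put $G(r)=\bigcup_e\{z:\dist(z,e)<r\diam e\}$. The following is \cite[Theorem 1.1]{Bi15}, together with the description of $g$ from which it is derived there.

\begin{thm}[Bishop]\label{folding}
Suppose that $G$ has bounded geometry and that every edge has $\tau$-size at least $\pi$. Then there are $r_0>0$, a tree $G'$ with $G\subset G'\subset G(r_0)$, quasiconformal homeomorphisms $\eta\colon\C\setminus G'\to\HH$ and $\Theta\colon\C\to\C$, and an entire function $g$, such that $\eta=\tau$ outside $G(r_0)$ and $g\circ\Theta=\cosh\circ\,\eta$ outside $G'$. The only critical values of $g$ are $\pm1$, and $g$ has no finite asymptotic value.
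\end{thm}

In particular, $g(\Theta(G'))\subset[-1,1]$, and $\Theta$ is conformal outside $\overline{G(r_0)}$. We also need the following consequence of \cite[Theorem 3]{Sh18}, transferred from $0$ to $\infty$.

\begin{lem}\label{TWB}
Let $\Theta\colon\C\to\C$ be quasiconformal, and conformal outside a closed set $E$ with $\iint_{E\cap\{|z|>r\}}|z|^{-2}\,dx\,dy=O(r^{-\beta})$ for some $\beta>0$. Then there are $\lambda\neq0$ and $c>0$ with $\Theta(z)=\lambda z(1+O(|z|^{-c}))$ as $z\to\infty$.
\end{lem}

\begin{lem}\label{function}
For a suitable normalization of $\chi$ and every large $b$, there is a function $f$ of disjoint type and order $\rho$, with exactly two singular values, such that $F$ is regular and the following hold.
\begin{enumerate}
\item[(a)] $T\subset\{v:\Re v\geq b-C_0,\ |\Im v-p(\Re v-b)|\leq C_0\}$, with $C_0$ independent of $b$.
\item[(b)] As $w\to\infty$ with $|\arg w|\leq1/2$,
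\[
\varphi(w)=b+\psi_0(\Log w)+O(|w|^{-c}),\qquad w\varphi'(w)=\psi_0'(\Log w)+O(|w|^{-c}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: the tree.} Let $G=\C\setminus\exp\Omega$. This is the curve consisting of $0$ and the points $-e^{x+ip(x)}$, $x\in\R$. Define $\tau(e^v)=e^{\chi(v)}$ for $v\in\Omega$. The shear $S(x+iy)=x+i(y+p(x))$ is bi-Lipschitz, so $Q(w)=\exp\chi(S(2\Log w))$ is a quasiconformal self-map of $\HH$ fixing $0$ and $\infty$. Its boundary values are quasisymmetric. Thus there is $m\geq1$ with
\[
|Q(I)|\geq c\,(|I|/|I'|)^m\,|Q(I')|\qquad\text{for all bounded intervals }I\subset I'\subset i\R.
\]
As vertices of $G$ we take $0$, the points corresponding to corners of $p$, and further points with $x>0$, in such a way that each edge other than $[-1,0]$ corresponds to an interval $[x-l,x]$ with $l\asymp e^{-x/(4m)}$. Then $G$ has bounded geometry, because $p$ is Lipschitz and linear on these intervals, $\exp$ has bounded distortion on sets of bounded diameter, and the modulus $e^x$ increases along $G$.

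The two sides of such an edge correspond to $Q(I)$, where $I=\pm i[e^{(x-l)/2},e^{x/2}]$. For $I'=\pm i[0,e^{x/2}]$ we have $|I|/|I'|\asymp l$, and $|Q(I')|\geq ce^{x/4}$ by Lemma~\ref{model}(b). So the $\tau$-sizes are bounded away from $0$. After adding a constant to $\chi$ they are at least $\pi$, and we apply Theorem~\ref{folding}.

Near real part $x$, the set $\exp^{-1}(G(r_0))$ lies within distance $O(e^{-x/(4m)})$ of $\exp^{-1}(G)$ as $x\to\infty$. Hence Lemma~\ref{TWB} applies to $\Theta$. Rescaling the variable of $g$, we may assume that $\lambda=1$.

\textbf{Step 2: the function.} Choose $\mu\in(0,1/2)$ with $\mu|g(0)|<1/2$ and put
\[
f(z)=\mu\,g(e^{-b}z).
\]
For large $b$ this function is of disjoint type with $D=\D$. Its singular values are $\pm\mu$; both occur, as a function with a single singular value has an asymptotic value.

A branch of $\log(\mu\cosh\omega)$ maps $\{\omega\in\HH:\mu|\cosh\omega|>1\}$ conformally onto $\HH$, with inverse $\omega(w)=w+O(1)$. Define $\nu(w)\in\Omega$ by $e^{\nu(w)}=\eta^{-1}(\omega(w))$. Then $w\mapsto e^b\Theta(e^{\nu(w)})$ maps $\HH$ onto $\{|f|>1\}$, and its composition with $f$ is $e^w$. So $F$ has only one tract up to translation, and we may take $\varphi(w)=b+\log\Theta(e^{\nu(w)})$. In particular $\Re\nu(w)\to\infty$ as $w\to\infty$. For a suitable branch of the logarithm,
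\begin{equation}\label{phinu}
\varphi(w)=b+\nu(w)+O(e^{-c\Re\nu(w)})\qquad\text{as }w\to\infty\text{ in }\HH.
\end{equation}
Since $\varphi-b$ is independent of $b$ and bounded on bounded sets, (a) follows.

Call $w$ \textit{good} if $e^{\nu(w)}\notin G(r_0)$. For good $w$ we have $\nu(w)=\psi_0(\Log\omega(w))$. All large $w$ with $|\arg w|\leq1$ are good. Indeed, by Lemma~\ref{model}(c) the point $\psi_0(\Log\omega(w))$ has distance at least $c$ from $\partial\Omega$. So its exponential lies outside $G(r_0)$, and the injective map $\eta$ sends it to $\omega(w)$. Now \eqref{phinu} and Lemma~\ref{model} give the first formula in (b) for $|\arg w|\leq1$. Cauchy's estimate gives the second.

\textbf{Step 3: regularity.} For good $w$, the relation $\Re\varphi(w)\sim\rho^{-1}\log|w|$ follows from \eqref{phinu} and Lemma~\ref{model}(b). Let $w$ be large and not good, with $\Re w\geq1$, and let $w'$ be the first good point on $w+[0,\infty)$. Then $|w|\leq|w'|\leq2|w|$. For $z\in[w,w')$ the point $\nu(z)$ has distance $o(1)$ from $\partial\Omega$, uniformly as $w\to\infty$. As $|g|\leq1$ on $\Theta(G)$, the point $\varphi(z)$ has distance $o(1)$ from $\partial T$. Thus $|\varphi'(z)|=o(1)/\Re z$, and $\varphi(w')-\varphi(w)=o(\log|w|)$. Hence $F$ is regular and $f$ has order $\rho$.
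\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section $f$ is the function from Lemma~\ref{function}, with $b>2C_0+16\pi$ large. For a point $w\in J(F)$ we write $x_n=\Re w_n$.

\begin{lem}\label{orbits}
Let $A$ be a compact subarc of a hair $\gamma$ of $F$ which does not contain the endpoint. Then, uniformly for $w\in A$,
\[
\Im w_n=O(x_n^{1/2}),\qquad\log x_{n+1}\sim\rho x_n,\qquad\log^*x_n=n+O(1).
\]
\end{lem}

\begin{proof}
Take $v\in\gamma$ strictly between the endpoint and $A$. By Lemmas~\ref{known}(b) and \ref{speed}, $\Re v_n=o(x_n)$ uniformly. By regularity, $|v_n|\leq|w_n|^{1/2}$ for large $n$. The points $v_n$ and $w_n$ lie in the same tract, so Lemma~\ref{function}(a) and \eqref{teeth} give $|\Im w_n|\leq|v_n|+Cx_n^{1/2}\leq C|w_n|^{1/2}$. This yields the first assertion. The others follow from regularity and Lemma~\ref{tower}.
\end{proof}

\begin{proof}[Proof of parts (1) and (2)]
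Suppose that $\gamma$ is a hair of $F$ with $\gamma(t_0)=w$ and $\gamma'(t_0)\neq0$. Let $\Lambda_n$ be the line through $w_n$ with direction $\gamma'(t_0)/\Phi_n'(w_n)$. By \eqref{EL}, the sets $\Phi_n(D(w_n,x_n/2))$ shrink to $w$. The chords from $w$ to nearby points of $\gamma$ are almost parallel to $\gamma'(t_0)$. So Lemma~\ref{Koebe} gives
\begin{equation}\label{flat}
\dist(v,\Lambda_n)\leq\Big(C\,\frac{|v-w_n|}{x_n}+o(1)\Big)|v-w_n|\qquad\text{for }v\in F^n(\gamma)\cap D(w_n,x_n/2),
\end{equation}
uniformly as $n\to\infty$, with an absolute constant $C$.

Let $P_k=b+X_k+k/\alpha_k$ be the position of the $k$-th peak. A \textit{$k$-triangle} is a triple of points in one tract with real parts $P_k-k/\beta_2$, $P_k$ and $P_k+k/\beta_2$. Note that $\alpha_k\leq\beta_k\leq\beta_2$ and $\beta_k\geq c$. By Lemma~\ref{function}(a), for large $k$ such a triangle has area at least $ck^2$ and diameter at most $Ck$. Hence there are $k_1$ and $c_1>0$, independent of $b$, such that
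\begin{equation}\label{triangle}
\text{for $k\geq k_1$, no $k$-triangle lies within distance $c_1k$ of a line.}
\end{equation}

\textbf{The case $\rho>1/2$.} Here $w$ may be the endpoint. Let $k\geq k_1$ be minimal with $b+X_k\geq x_n$. The curve $F^n(\gamma)$ meets every vertical line to the right of $w_n$, so it contains a $k$-triangle. Since $W_k\asymp k$, this triangle lies within distance $Ck$ of $w_n$. Moreover $k/x_n\leq Cx_n^{-1/2}\leq Cb^{-1/2}$. These constants do not depend on $b$, $n$ or $w$. If $b$ was chosen large enough, then \eqref{flat} contradicts \eqref{triangle} for large $n$.

\textbf{The case $\rho=1/2$.} Now $w$ is not the endpoint. Let $n$ be large and define $k=k(n)$ by $X_k\leq x_n-b<X_{k+1}$. Then $k\to\infty$ and $k=o(x_n)$. By Lemma~\ref{speed}, the curve $F^n(\gamma)$ meets every vertical line to the right of $x_n/2$. If $x_n$ were within distance $2k$ of $P_{k-1}$ or $P_k$, this curve would contain a $(k-1)$-triangle or a $k$-triangle within distance $Ck$ of $w_n$. This is impossible by \eqref{flat} and \eqref{triangle}. Therefore
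\begin{equation}\label{gentle}
p'=\varepsilon_k\quad\text{on }(x_n-b-k,\,x_n-b+k)
\end{equation}
for all large $n$. A point $v\in F^n(\gamma)$ with $\Re v=x_n+k$ thus satisfies $|\Im(v-w_n)|\leq\varepsilon_kk+2C_0=o(k)$. By \eqref{flat} the direction of $\Lambda_n$ tends to the horizontal. In other words, $\arg\Phi_n'(w_n)$ converges modulo $\pi$.

On the other hand, $\Re\psi_0(\Log w_{n+1})=x_n-b+o(1)$. So \eqref{gentle} and Lemmas~\ref{model}(a), \ref{function}(b) and \ref{orbits} give
\[
\arg\varphi'(w_{n+1})=\arctan\varepsilon_k+O(1/k)+O(x_{n+1}^{-c})\sim\varepsilon_k.
\]
Here $\varepsilon_k\to0$ and $\varepsilon_k\geq(\log^*k)^{-1/4}\geq(n+C)^{-1/4}$. Thus $\sum_{j\leq n}\arg\varphi'(w_j)$ tends to $\infty$ with increments tending to $0$. It cannot converge modulo $\pi$, and we have a contradiction.
\end{proof}

Part (3) is the case $q\equiv1$ of the next lemma. The function $u$ in its proof is a variant of the potential by which Schleicher and Zimmer \cite{SZ03} parametrize the hairs of exponential maps.

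\begin{lem}\label{lower}
Let $h(t)=t/q(t)$ be a gauge such that, for all large $N$,
\begin{equation}\label{qcond}
q(t)\leq\kappa^N\exp(N\delta_N^2)\qquad\text{whenever }\log^*(1/t)\leq N.
\end{equation}
Then no subarc $A$ of a hair of $F$ has $\sigma$-finite $\Hh$-measure.
\end{lem}

\begin{proof}
We may assume that $A$ is as in Lemma~\ref{orbits}. We construct an injective function $u\colon A\to\R$ with
\begin{equation}\label{modulus}
|u(w)-u(w')|=o\big(h(|w-w'|)\big)\qquad\text{uniformly as }|w-w'|\to0.
\end{equation}
Such a function maps sets of finite $\Hh$-measure to Lebesgue null sets, whereas $u(A)$ is a non-degenerate interval. This will prove the lemma.

\textbf{Step 1: definition of $u$.} For large $k$ let $y_k$ be the least $y\geq1$ with $\Re\varphi(y)=b+X_k$, and let $\lambda_k$ be the length of $\varphi([y_k,y_{k+1}])$. By Lemmas~\ref{model}(c) and \ref{function}, $\lambda_k\leq CW_k$. The curve passes within distance $C_0$ of the three vertices of the $k$-th tooth, translated by $b$. So \eqref{means} gives
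\[
\lambda_k\geq\kappa(1+\varepsilon_k/5)W_k-4C_0\geq\kappa(1+\varepsilon_k/6)W_k\geq\kappa e^{\varepsilon_k/12}W_k
\]
for large $k$. Define a continuous, strictly increasing function $L$ near $+\infty$ by $L(y_k)=b+X_k$ and $L'=(W_k/\lambda_k)|\varphi'|$ on $(y_k,y_{k+1})$. On this interval,
\begin{equation}\label{Lprime}
L'(y)\leq\kappa^{-1}e^{-\varepsilon_k/12}|\varphi'(y)|\leq4\pi/y\quad\text{and}\quad|L(y)-\Re\varphi(y)|\leq CW_k.
\end{equation}
For $w\in A$, Lemma~\ref{orbits} and \eqref{EL} give $\Re\varphi(x_{n+1})=x_n+o(1)$. With \eqref{teeth} we obtain $|L(x_{n+1})-x_n|\leq C_1x_n^{2/3}$ for large $n$.

Replacing $A$ by an iterated image, we may assume that this holds for all $n\geq0$ and that all $x_n$ are as large as we wish. Let $B_n$ be the closed interval with centre $x_n$ and radius $2C_1x_n^{2/3}$. By \eqref{Lprime}, $L$ maps $B_{n+1}$ into $B_n$, and $L'\leq1/2$ there. So there is a unique sequence $u_n\in B_n$ with $u_n=L(u_{n+1})$. Put $u(w)=u_0$. Since $u_n\sim x_n$ and $L$ is injective, Lemma~\ref{speed} shows that $u$ is injective.

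\textbf{Step 2: proof of \eqref{modulus}.} Let $w,w'\in A$ be distinct and close to each other, and let $u_j'$ be the sequence belonging to $w'$. Let $n$ be minimal with $|w_{n+1}-w_{n+1}'|>x_{n+1}/4$. This index exists by Lemma~\ref{speed}, and it tends to $\infty$ as $|w-w'|\to0$. We have $d:=|\Log w_{n+1}-\Log w_{n+1}'|\geq1/5$. Lemmas~\ref{model}(c) and \ref{function}(b) give $|w_n-w_n'|\geq cd$, and \eqref{Lprime} gives
\[
|u_n-u_n'|\leq4\pi\,|\log(u_{n+1}/u_{n+1}')|\leq4\pi(d+1)\leq C|w_n-w_n'|.
\]
Since $|w_n-w_n'|\leq x_n/4$, Lemma~\ref{Koebe} yields
\begin{equation}\label{scale}
|w-w'|\asymp|w_n-w_n'|\prod_{j=1}^n|\varphi'(w_j)|.
\end{equation}
Here $|w_n-w_n'|\geq c$ and $|\varphi'(w_j)|\geq c/x_j$. By Lemma~\ref{orbits} it follows that $|w-w'|\geq x_n^{-2}$ for large $n$. So there is an integer $C_2$, independent of $w$ and $w'$, such that $N=n+C_2$ satisfies
\[
\log^*(1/|w-w'|)\leq N\quad\text{and}\quad\log^*k\leq N\ \text{ whenever }y_k\leq2x_n.
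\]

Let $1\leq j\leq n$ and let $y$ lie between $u_j$ and $u_j'$. If $j<n$, then $|w_j-w_j'|\leq C$ by \eqref{EL} and the minimality of $n$. Hence $|y-w_j|\leq Cx_j^{2/3}$ and $|\varphi'(y)|\leq|\varphi'(w_j)|\exp(Cx_j^{-1/3})$. If $j=n$, then $|y-w_n|\leq x_n/2$ and $|\varphi'(y)|\leq C|\varphi'(w_n)|$. The sums $\sum_jx_j^{-1/3}$ are uniformly bounded. Applying \eqref{Lprime} $n$ times, with $\varepsilon_k\geq\delta_N$, and then \eqref{scale}, we find
\[
|u(w)-u(w')|\leq C\kappa^{-n}e^{-n\delta_N/12}|u_n-u_n'|\prod_{j=1}^n|\varphi'(w_j)|\leq C\kappa^{-n}e^{-n\delta_N/12}|w-w'|.
\]
By \eqref{qcond} this is at most $C\exp(N\delta_N^2-n\delta_N/12)\,h(|w-w'|)$. The exponent tends to $-\infty$, because $N=n+C_2$, $\delta_N\to0$ and $\delta_N\geq N^{-1/4}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $f$ be any function of disjoint type and order $1/2$. By the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 5]{GO08}, the set $\{|f|>1\}$ is connected. So the tracts of $F$ are the translates of one tract $T=\varphi(\mathcal U)$. Put $\psi(\zeta)=\varphi(e^\zeta)$ for $\zeta\in\Sigma$, and
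\[
m(s)=\max\{|\psi'(\zeta)-2|:|\Re\zeta-s|\leq1,\ |\Im\zeta|\leq1\}.
\]
We first show that the minimal order forces $T$ to be almost straight on average.

\begin{lem}\label{rigid}
We have $\int_0^Sm(s)\,ds=o(S)$ as $S\to\infty$, and
\[
\varphi(w)=2\Log w+o(\log|w|)\qquad\text{as }w\to\infty,\ \Re w\geq1.
\]
In particular, $F$ is regular.
\end{lem}

\begin{proof}
Consider $U=\min\{\Re\psi,2S\}$ on the rectangle $\{s+i\theta\in\Sigma:0<s<S\}$. The integral $\iint|\nabla U|^2$ is at most the area of $T\cap\{\Re v<2S\}$, hence at most $4\pi S+O(1)$. By \eqref{order} we have $U(S+i\theta)/S\to2$ boundedly for each $\theta$. By \eqref{EL} we have $|\psi(i\theta)|\leq C\log(2/\cos\theta)$, which is integrable. Thus $\iint\partial_sU=2\pi S+o(S)$, and
\[
\iint|\nabla U-(2,0)|^2\leq4\pi S-8\pi S+4\pi S+o(S)=o(S).
\]
Where $\Re\psi<2S$, the integrand equals $|\psi'-2|^2$.

For $\Re w\geq1/2$ and $|w|\geq2$, let $\Gamma_w$ be the polygonal path with vertices $1$, $|w|$, $|w|+i\Im w$ and $w$. Then $\int_{\Gamma_w}|dz|/\Re z\leq C\log|w|$, so $|\varphi(w)|\leq C\log|w|$ by \eqref{EL}. Put $\Delta(z)=\varphi'(z)-2/z$. Taking $S=C\log r$ above and changing variables, we obtain
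\begin{equation}\label{L2}
\iint_{\HH_{1/2}\cap D(0,r)}|\Delta|^2\,dx\,dy=o(\log r).
\end{equation}
The mean value inequality for $|\psi'-2|^2$ now gives $\int_0^Sm^2=o(S)$, and the first assertion follows by the Cauchy--Schwarz inequality.

Let $\Re w\geq1$. We apply the mean value inequality for $|\Delta|^2$ in the discs $D(z,\Re z/2)$, $z\in\Gamma_w$. By Fubini's theorem and \eqref{L2} with $r=3|w|$, we get $\int_{\Gamma_w}|\Delta|^2\Re z\,|dz|=o(\log|w|)$. The Cauchy--Schwarz inequality gives $\int_{\Gamma_w}|\Delta|\,|dz|=o(\log|w|)$, which is the second assertion.
\end{proof}

As a consequence, uniformly in $s\in\Z$,
\begin{equation}\label{thin}
\Im v=2\pi s+o(\Re v)\qquad\text{as }\Re v\to\infty,\ v\in T+2\pi is,\ \Re F(v)\geq1.
\end{equation}

For large $S$ define $\varepsilon(S)\in(0,1)$ by $\varepsilon(S)^2=1/S+\sup_{s\geq S}s^{-1}\int_0^sm$, so that $\varepsilon(S)\to0$. Let $\sigma(S)$ be a point where $\varepsilon(S)s-\int_0^sm$ attains its minimum on $[S,\infty)$. Then
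\[
\int_{\sigma(S)}^{\sigma(S)+t}m\leq\varepsilon(S)\,t\quad\text{for all }t\geq0,\qquad\text{and so}\qquad m(\sigma(S))\leq\varepsilon(S).
\]
Comparison with the value at $S$ gives $\sigma(S)-S\leq\varepsilon(S)\sigma(S)$, so $\sigma(S)\sim S$. Put $\sigma_0=\sigma(S_0)$ and $\sigma_{n+1}=\sigma(\frac34e^{\sigma_n})$. We take $S_0$ so large that the error terms in the proof of Claim~1 below are small for all $n\geq0$.

By Lemma~\ref{rigid}, $\psi(\sigma_{n+1})\sim\frac32e^{\sigma_n}$. Moreover, as $n\to\infty$,
\begin{equation}\label{straight}
\psi'(\zeta)=2+o(1),\qquad\psi(\zeta')-\psi(\zeta)=2(\zeta'-\zeta)+o(1+|\zeta'-\zeta|),
\end{equation}
uniformly for $|\Re\zeta-\sigma_n|\leq1$, $\Re\zeta'\geq\sigma_n-1$ and $|\Im\zeta|,|\Im\zeta'|\leq1$. We now choose the tracts visited by an orbit so as to cancel the rotation caused by $\varphi$.

\medskip\noindent
\textbf{Claim 1.} There are $w\in J(F)$ and integers $s_n=o(e^{\sigma_n})$ with $w_n\in T+2\pi is_n$ and
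\[
w_n\sim\tfrac32e^{\sigma_n},\qquad|s_n|\geq ce^{\sigma_n}/\sigma_n,\qquad\sum_n|\arg\varphi'(w_n)|<\infty.
\]

\begin{proof}
For $z=\psi(\sigma_{n+1})+iy$ with $y$ real and $|y|\leq e^{\sigma_n}/2$, we have $\arg\varphi'(z)=-\arg z+o(1)$ by \eqref{straight}. So there are two values of $y$, both $o(e^{\sigma_n})$, at which $\arg\varphi'(z)$ equals $1/\sigma_n$ and $-1/\sigma_n$. By Lemma~\ref{Koebe} they differ by at least $ce^{\sigma_n}/\sigma_n$. Take one of larger modulus, let $2\pi s_n$ be a nearest multiple of $2\pi$, and put $z_n=\psi(\sigma_{n+1})+2\pi is_n$. Then $\Log z_n=\sigma_n+\log\frac32+o(1)$, and \eqref{straight} gives
\[
|\varphi(z_{n+1})+2\pi is_n-z_n|=|\psi(\Log z_{n+1})-\psi(\sigma_{n+1})|=2\log\tfrac32+o(1)<\tfrac9{10}.
\]
By \eqref{EL}, the map $\varphi+2\pi is_n$ sends $\overline{D(z_{n+1},1)}$ into $\overline{D(z_n,1)}$. By compactness there is an orbit with $w_n\in T+2\pi is_n$ and $|w_n-z_n|\leq1$. Lemma~\ref{Koebe} gives $|\arg\varphi'(w_n)|\leq1/\sigma_n+Ce^{-\sigma_n}$, which is summable.
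\end{proof}

Let $\gamma$ be the hair containing $w$ and put $x_n=\Re w_n$. Note that $x_n\sim2\log x_{n+1}\sim2\sigma_{n+1}$.

\medskip\noindent
\textbf{Claim 2.} For large $n$ we have $\Re F^n\geq x_n/2$ on all of $\gamma$, and $w$ is the endpoint of $\gamma$.

\begin{proof}
Suppose that $\Re v_n<x_n/2$ for some $v\in\gamma$ and some large $n$. By continuity we may assume that $v$ is not the endpoint, so that $\Re v_j\to\infty$. By Lemma~\ref{rigid}, the inequality $\Re v_{n+1}\geq x_{n+1}/2$ would imply $\Re v_n\geq(1-o(1))x_n$. By induction, therefore, $\Re v_j<x_j/2$ for all $j\geq n$. But \eqref{thin} gives $|v_j|\geq|s_j|\geq ce^{\sigma_j}/\sigma_j$ for large $j$. Hence
\[
\Re v_{j-1}\sim2\log|v_j|\geq(1-o(1))x_{j-1},
\]
a contradiction. So Lemma~\ref{speed} applies with $t_0=0$. A point $v$ preceding $w$ on $\gamma$ would satisfy $\Re v_n=o(x_n)$, which we have just excluded.
\end{proof}

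\noindent
\textbf{Claim 3.} The hair $\gamma$ is differentiable at $w$.

\begin{proof}
By \eqref{thin} and Claims 1 and 2, $\arg F^n\to0$ uniformly on $\gamma$. Put $r_n(t)=\log(\Re F^n(\gamma(t))/x_n)$. Lemma~\ref{speed} and \eqref{straight} show that
\begin{gather*}
-o(1)\leq r_n(t')\leq r_n(t)+o(1)\qquad(0\leq t'\leq t),\\
F^{n-1}(\gamma(t))-w_{n-1}=2r_n(t)+o(1+|r_n(t)|)
\end{gather*}
as $n\to\infty$, uniformly in $t$ and $t'$.

Fix $\varepsilon\in(0,1/10)$. For small $t>0$ let $n=n(t)$ be minimal with $r_n(t)\geq\varepsilon$. It exists by Lemma~\ref{speed}, and $n(t)\to\infty$ as $t\to0$. Write $d(t')=F^{n-1}(\gamma(t'))-w_{n-1}$ for $0\leq t'\leq t$. As $t\to0$, the two estimates give $\arg d(t)\to0$ and $|d(t')|\leq(1+o(1))|d(t)|$. Since $r_{n-1}(t)<\varepsilon$, we also have $|d(t)|\leq2\varepsilon x_{n-1}$ for small $t$. By Lemma~\ref{Koebe},
\[
\gamma(t')-w=\Phi_{n-1}'(w_{n-1})\,d(t')\,e^{O(\varepsilon)}\qquad(0\leq t'\leq t).
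\]
Put $\theta=\sum_{j\geq1}\arg\varphi'(w_j)$ and $R(t)=\max_{t'\leq t}|\gamma(t')-w|$. Letting first $t$ and then $\varepsilon$ tend to $0$, we see that $(\gamma(t)-w)/R(t)\to e^{i\theta}$ as $t\to0$. The map $t\mapsto(1+t)R(t)$ is a homeomorphism of $[0,\infty)$. With respect to this new parameter, the hair has derivative $e^{i\theta}$ at $0$.
\end{proof}

Claims 2 and 3 prove Theorem~\ref{T2}.

\section{Proof of Theorem \ref{T3}}

Clearly (ii) implies (i). Suppose that (iii) holds, and let $q_N$ be the maximum of $q$ on $\{t:\log^*(1/t)\leq N\}$. Then $\log q_N\leq N\log\sqrt{2\rho}+o(N)$. So \eqref{qcond} holds if the sequence $\delta_n$ of Section~\ref{constr} tends to $0$ slowly enough, and Lemma~\ref{lower} gives (ii).

It remains to show that (i) implies (iii). Suppose that (iii) fails, and let $f$ be of disjoint type and order at most $\rho$. Choose $\rho'>\rho$ and $\kappa'>\sqrt{2\rho'}$ such that
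\begin{equation}\label{fail}
q(t)\geq(\kappa')^{\log^*(1/t)}\qquad\text{for some arbitrarily small }t.
\end{equation}
Put $\ell(x)=(\log x)/(2\rho')$ and denote the iterates of $\ell$ by $\ell^n$. Let $a_0$ be large and $a_{n+1}=\exp(2\rho'a_n)$. By \eqref{order}, every inverse branch $\varphi$ of $F$ satisfies
\begin{equation}\label{half}
\Re\varphi(w)\geq2\ell(\Re w)\qquad(w\in\HH_{a_0}).
\end{equation}
Lemma~\ref{tower} gives $\log^*a_n=n+O(1)$. By Lemma~\ref{known}(b), for every $v\in J(F)$ which is not an endpoint there is $l$ with $\Re v_{n+l}\geq8a_n$ for all $n\geq0$. So it suffices to show that $\Hh(K)=0$ for every hair $\gamma$ of $F$ and every $R>a_0$, where
\[
K=\{v\in\gamma:\Re v\leq R\text{ and }\Re v_n\geq8a_n\text{ for all }n\geq0\}.
\]
By \eqref{half} we have $\Phi_n(\HH_{a_n})\subset\HH_{a_0}$. Thus $g_n=1/\Phi_n$ is bounded and univalent in $\HH_{a_n}$. For $x>a_n$ put
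\[
I_n(x)=\int_\R|g_n'(x+iy)|^2\,dy,\qquad\Pi_n(x)=\prod_{j=1}^n\ell^j(x),
\]
and let $E_n=\int_{a_n}^\infty I_n\Pi_n\,dx$. The weight $\Pi_n$ is positive and non-decreasing. The number $E_0$ is the area of $g_0(\HH_{a_0})$ and hence finite.

\medskip\noindent
\textbf{Claim 1.} We have $E_{n+1}\leq E_n$ for all $n$.

\begin{proof}
As $g_n'$ is square integrable over $\HH_{a_n}$, it belongs to the Hardy space $H^2(\HH_t)$ for every $t>a_n$. Cauchy's formula on the line with real part $t$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Hardy}
|g_n'(v)|^2\leq\frac{I_n(t)}{4\pi^2}\int_\R\frac{dy}{|v-t-iy|^2}=\frac{I_n(t)}{4\pi(\Re v-t)}\qquad(\Re v>t).
\end{equation}
In particular, $|g_n'(x+iy)|^2\leq I_n(x/2)/(2\pi x)$ for $x>2a_n$.

We have $g_{n+1}=g_n\circ\varphi_n$. In the area integral $E_{n+1}$ we substitute $x+iy=\varphi_n(w)$. By \eqref{half} we have $x>2a_n$ and $\Pi_{n+1}(\Re w)\leq\frac x2\,\Pi_n(\frac x2)$. The vertical sections of $T_n$ have length at most $2\pi$. Therefore
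\[
E_{n+1}\leq\int_{2a_n}^\infty2\pi\cdot\frac{I_n(x/2)}{2\pi x}\cdot\frac x2\,\Pi_n\Big(\frac x2\Big)\,dx=E_n.\qedhere
\]
\end{proof}

\noindent
\textbf{Claim 2.} For $n\geq1$ the set $g_0(K)$ can be covered by sets of diameter at most $t_n=Ca_{n-1}^{-1/2}$ whose diameters sum to at most $C(2\rho')^{n/2}$. Here $C$ is independent of $n$.

\begin{proof}
Define $R_n$ by $\ell^n(R_n)=R$. By \eqref{half}, the real parts in $F^n(K)$ lie in $[8a_n,R_n]$. Let $Y$ run through the numbers $2^ja_n\leq R_n$ with $j\geq3$, and put
\[
K_Y=\{v\in F^n(K):Y\leq\Re v\leq2Y\},\qquad E_{n,Y}=\int_{Y/4}^{Y/2}I_n\Pi_n\,dx.
\]
The sets $g_n(K_Y)$ cover $g_0(K)$, and $\sum_YE_{n,Y}\leq E_0$ by Claim~1. Averaging \eqref{Hardy} over $t\in[Y/4,Y/2]$ gives
\[
|g_n'(v)|^2\leq\frac{CE_{n,Y}}{Y^2\,\Pi_n(Y/4)}\qquad(\Re v\geq Y).
\]
By Lemma~\ref{known}(a) we have $\diam K_Y\leq CY$. Hence
\[
\diam g_n(K_Y)\leq C\big(E_{n,Y}/\Pi_n(Y/4)\big)^{1/2}\leq Ca_{n-1}^{-1/2}.
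\]
Since $1/(x\Pi_n(x))=(2\rho')^{n+1}(\ell^{n+1})'(x)$, we also have
\[
\sum_Y\frac1{\Pi_n(Y/4)}\leq\frac1{\log2}\int_{a_n}^{R_n}\frac{dx}{x\Pi_n(x)}=\frac{(2\rho')^{n+1}}{\log2}\big(\ell(R)-\ell(a_0)\big).
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Finally, since $\log^*(1/t_n)\geq n-O(1)$, there is an integer $n_0$ such that $t_n\leq t$ for $n=\log^*(1/t)+n_0$. Let $t$ be as in \eqref{fail}. As $q$ is non-increasing, the covering from Claim~2 for this $n$ satisfies
\[
\sum_Yh\big(\diam g_n(K_Y)\big)\leq\frac{C(2\rho')^{n/2}}{q(t)}\leq C\Big(\frac{\sqrt{2\rho'}}{\kappa'}\Big)^{\log^*(1/t)}.
\]
The right-hand side tends to $0$ with $t$. So $\Hh(g_0(K))=0$, and hence $\Hh(K)=0$. Thus every hair of $f$ is an $\Hh$-null set, and (i) fails.\qed

\end{document}
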